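\documentclass[epj]{svjour}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\begin{document}
\title{Necessary and sufficient conditions for natural lepton-flavor conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{The article determines when the neutral scalars of a model with any number of Higgs doublets and three Dirac neutrinos conserve lepton flavors at all scales. Neither a symmetry nor proportionality of the Yukawa matrices is assumed. At one loop exactly two solutions are compatible with the observed masses and mixings. One is the familiar assignment of one doublet to each electric charge. The other is a cyclic solution, which needs at least five doublets and allows an arbitrary mixing matrix. At two loops the cyclic solution survives only if all elements of the mixing matrix have the same modulus. For the observed leptons the Glashow--Weinberg--Paschos rule is therefore necessary as well as sufficient.}
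\titlerunning{Conditions for natural lepton-flavor conservation}
\maketitle

\section{Introduction}
The absence of flavor changing neutral couplings (FCNC) restricts both the fermion representations and the scalar sector of a gauge theory~\cite{GW,P77}. The restrictions follow from three requirements:

(1) The neutral gauge bosons have flavor diagonal couplings.

(2) This property survives the leading radiative corrections.

(3) The neutral scalars have flavor diagonal couplings.

Paschos~\cite{P21} examined them for leptons with massive neutrinos. The first two hold when leptons of equal charge and chirality have equal $T_L^2$ and $T_{L3}$. For the third it is sufficient that one doublet couples to the charged leptons and one to the neutrinos; I call this the GWP rule. On the basis of several models he also suggested a converse: FCNC appear whenever two or more non-singlet scalars contribute to the neutrino masses.

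At a single scale one can always choose all Yukawa matrices to be diagonal. The question is whether such a choice survives renormalization. Early work showed that enforcing it by a horizontal symmetry leads to unrealistic mixing~\cite{Gatto}, and a spurion argument for proportional Yukawa matrices was given in~\cite{MW}. Symmetry arguments leave the question open, because stable relations among couplings need not come from an ordinary symmetry~\cite{goofy}. The closest result is that of Ferreira, Lavoura and Silva~\cite{FLS}. They proved that the GWP rule is necessary at one loop \emph{if} the matrices of each charge are proportional, with constant ratios (see also~\cite{BBCRS}). For non-proportional matrices the induced FCNC were computed in~\cite{PP,BCN}. For two doublets, Botella, Cornet-Gomez and Nebot~\cite{BCN} found a special quark solution with one mixing angle, and showed that every diagonal lepton sector is stable when the neutrinos are massless. To my knowledge the general conditions with three-generation mixing have not been solved.

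Here I solve them for leptons with any number of doublets. For Dirac neutrinos the converse suggested in~\cite{P21} turns out to be true at one loop for up to four doublets, false at one loop for five or more, and true at two loops for any number.

Section~2 defines the models, states the two theorems and derives the basic equations. Section~3 contains the one-loop classification and section~4 the two-loop one. Section~5 treats an additional $U(1)_H$ factor and singlet scalars.

\section{Sterile neutrinos with several doublets}
\subsection{Models and results}
With three right-handed neutrinos and $N$ doublets the Yukawa interactions are
\begin{equation}
-\mathcal L_Y=\sum_{k=1}^N\bar l\,(\Gamma_kH_ke_R+\Delta_k\tilde H_k\nu_R)+h.c.
\end{equation}
The couplings \emph{conserve flavor} if, in suitable lepton bases,
\begin{equation}
(\Gamma_k)_{ij}=x_{ik}\delta_{ij},\qquad(\Delta_k)_{i\alpha}=U_{i\alpha}\,y^*_{\alpha k},\label{fc}
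\end{equation}
where $U$ is the unitary mixing matrix. This is a polynomial condition: it holds exactly when each of the sets $\{\Gamma_k\Gamma_l^\dagger\}$, $\{\Gamma_k^\dagger\Gamma_l\}$, $\{\Delta_k\Delta_l^\dagger\}$, $\{\Delta_k^\dagger\Delta_l\}$ is commutative~\cite{Gatto,BCN}. Every lepton is described by a vector $x_i$ or $y_\alpha$ in $\mathbb C^N$. Its mass is $|v^Tx_i|$ or $|v^Ty_\alpha|$, where $v$ is the vector of VEVs.

I call the couplings~\eqref{fc} \emph{realistic} if no element of $U$ vanishes and, for some $v$, the neutrino masses are distinct and
\begin{equation}
0<m_e<m_\mu,\qquad m_\tau>m_e+m_\mu .\label{hier}
\end{equation}
One neutrino may be massless, and CP may be conserved or violated.

A \emph{model} is any set $S$ of values of the Yukawa couplings (quarks included) and the quartic couplings $\lambda$ on which the lepton couplings conserve flavor. It is \emph{stable at one loop} if the one-loop trajectory starting at any point of $S$ stays in $S$ over some range of scales, for all initial gauge couplings in an open set. Thus, as in~\cite{FLS,PP,BCN}, the relations defining the model do not involve the gauge couplings. The model is \emph{stable at two loops} if the same also holds for the two-loop $\overline{\rm MS}$ equations.

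Let $\omega=e^{2\pi i/3}$ and $\Omega=\diag(\omega,\omega^2,1)$.

\begin{theorem}\label{t1}
Realistic lepton couplings belong to a model that is stable at one loop if and only if, in suitable bases of leptons and doublets, one of the following holds.

(a) Only one $\Gamma_k$ and only one $\Delta_l$ are nonzero, with $k=l$ or $k\ne l$. This is the GWP rule.

(b) The only nonzero matrices are among
\begin{equation}
\Gamma_k=p_k\Omega^k,\quad\Delta_{3+k}=q_k\,U\Omega^k,\quad k=1,2,3,\label{cyc}
\end{equation}
where all three $p_k$ and at least two $q_k$ are nonzero. A doublet with $q_k=0$ may be omitted.

In particular, the GWP rule is necessary for $N\le4$.
\end{theorem}

\begin{theorem}\label{t2}
Realistic lepton couplings belong to a model that is stable at two loops if and only if (a) holds, or (b) holds with $|U_{i\alpha}|^2=1/3$ for all $i,\alpha$.
\end{theorem}

The measured mixing matrix has no zero element and $|U_{e3}|^2\simeq0.022$~\cite{nufit}, so at two loops only (a) remains.

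\subsection{Separation of the evolution equations}
With $t=\ln\mu/16\pi^2$ the one-loop equation is
\begin{align}
\frac{d\Gamma_k}{dt}={}&-\Big(\frac94g^2+\frac{15}4g'^2\Big)\Gamma_k+\sum_l\Big[\mathcal T_{kl}\Gamma_l+\Gamma_k\Gamma_l^\dagger\Gamma_l\nonumber\\
&+\tfrac12(\Gamma_l\Gamma_l^\dagger+\Delta_l\Delta_l^\dagger)\Gamma_k-2\Delta_l\Delta_k^\dagger\Gamma_l\Big],\label{rge}
\end{align}
where $\mathcal T_{kl}$ is $\tr(\Gamma_k\Gamma_l^\dagger+\Delta_k^\dagger\Delta_l)$ plus the quark traces. The equation for $\Delta_k$ follows from $\Gamma\leftrightarrow\Delta$, $\mathcal T\to\mathcal T^*$ and $15/4\to3/4$. These are the equations of~\cite{FLS} with the color and hypercharge factors of leptons. The one-loop equation for $\lambda$ contains terms quadratic in $\lambda$, products of $\lambda$ and $\mathcal T$, fermion boxes, the term $-(9g^2+3g'^2)\lambda$, and terms quartic in the gauge couplings~\cite{MV,LWX}.

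Let $I$ be the ideal of real polynomials that vanish on $S$, and $\bar S$ its zero set. All points of $\bar S$ conserve lepton flavor. I call the \emph{$e$-flow} the evolution generated by those one-loop terms which multiply a coupling by two additional matrices $\Gamma$, $\Gamma^\dagger$. The \emph{$\nu$-flow} is defined in the same way with $\Delta$. The \emph{box flow} is generated by the box with two $\Gamma$'s and two $\Delta$'s; it changes only $\lambda$.

\begin{lemma}\label{sep}
If $S$ is stable at one loop, each of these three flows preserves $\bar S$.
\end{lemma}
\begin{proof}
The derivative of any element of $I$ along the beta function vanishes on $S$ for an open set of gauge couplings. Each of its coefficients as a polynomial in these couplings therefore lies in $I$. Hence the gaugeless vector field $\beta_0$ and the coefficient $-E$ of $g'^2$ both map $I$ into $I$, and so do their repeated commutators.

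The field $E$ rescales the $e,\nu,u,d$ Yukawa couplings and $\lambda$ with weights $\frac{15}4,\frac34,\frac{17}{12},\frac5{12},3$. Under commutation with $E$, the terms of $\beta_0$ with two additional matrices of type $e,\nu,u,d$ have eigenvalues $\frac{15}2,\frac32,\frac{17}6,\frac56$. The $\lambda^2$ term has eigenvalue $3$. The boxes $e^4,e^2\nu^2,\nu^4,u^4,u^2d^2,d^4$ have $12,6,0,\frac83,\frac23,-\frac43$. These numbers are distinct, so each term is a linear combination of repeated commutators and maps $I$ into $I$. Its flow is analytic, and all derivatives of an element of $I$ along it vanish on $\bar S$. \qed
\end{proof}

\subsection{Conditions for a pair of flavors}
Fix a realistic point of $\bar S$ and define
\begin{gather*}
X_i=x_ix_i^\dagger,\quad Y_\alpha=y_\alpha y_\alpha^\dagger,\quad T=X_1+X_2+X_3,\\
G_{ij}=x_i^\dagger x_j,\quad a_i=G_{ii},\quad b_\alpha=y_\alpha^\dagger y_\alpha .
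\end{gather*}
The $X_i$ are distinct and nonzero, and the $Y_\alpha$ are distinct. Let $V_x$ and $V_y$ be the spans of the $x_i$ and of the $y_\alpha$, let $r=\dim V_x$, and let $\mathcal Y$ be the complex span of the differences $Y_\alpha-Y_\beta$. With the vectors $(d_{i\alpha})_k=(\Delta_k)^*_{i\alpha}$ form the $N\times N$ matrices
\begin{equation}
P_{ij}=\sum_\alpha d_{j\alpha}d_{i\alpha}^\dagger=\sum_\alpha U_{i\alpha}U^*_{j\alpha}Y_\alpha=P_{ji}^\dagger\quad(i\ne j).\label{Pdef}
\end{equation}
The Jarlskog invariant of $U$ is denoted by $J$.

\begin{lemma}\label{mix}
The two matrices $P_{ij}$ with a given $i$, or with a given $j$, span $\mathcal Y$. If $J\neq0$, then $P_{ij}$ and $P_{ji}$ span $\mathcal Y$. If $J=0$, each $P_{ij}$ is Hermitian up to a phase.
\end{lemma}
\begin{proof}
The coefficient vectors $(U_{i\alpha}U^*_{j\alpha})_\alpha$ lie in the plane of vectors with zero sum. The two with the same $i$, or the same $j$, are independent because the rows of $U$ are independent and have no zero element. A coefficient vector is proportional to its complex conjugate exactly when $J=0$. \qed
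\end{proof}

Along any flow that conserves flavor, the matrices $\Gamma_k\Gamma_l^\dagger$ are diagonal in a common basis. This basis varies smoothly because the masses are distinct. Hence, as matrices in $k,l$,
\begin{equation}
\frac d{dt}(\Gamma_k\Gamma_l^\dagger)_{ij}\ \propto\ (X_j-X_i)_{kl}\qquad(i\ne j).\label{tan}
\end{equation}
For the $\nu$-flow, equation~\eqref{rge} gives $d(\Gamma_k)_{ij}/dt=-2(K_{ij}x_j)_k$ with $K_{ij}=P_{ij}-\frac14\tr P_{ij}$. Condition~\eqref{tan} becomes
\begin{equation}
K_{ij}X_j+X_iK_{ij}=A\,(X_j-X_i)\label{KX}
\end{equation}
for some number $A$. Equivalently, there is a second number $B$ with
\begin{equation}
K_{ij}x_j=Ax_j+Bx_i,\quad x_i^\dagger K_{ij}=-Ax_i^\dagger-Bx_j^\dagger.\label{AB}
\end{equation}
Evaluating $x_i^\dagger K_{ij}x_j$ in both ways gives
\begin{equation}
B=-2A\,G_{ij}/(a_i+a_j).\label{B}
\end{equation}

The method is to transport these conditions along the $e$-flow, which is denoted from now on by a dot. From~\eqref{rge},
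\begin{equation}
\dot x_i=(T+\tfrac32a_i)x_i,\quad\dot d_{i\alpha}=(T-2X_i+\tfrac12a_i)d_{i\alpha}.\label{xflow}
\end{equation}
This flow preserves $V_x$ and the linear independence of any pair of the $x_i$. Up to permutations of the indices it gives
\begin{equation}
\begin{aligned}
\dot a_1&=5a_1^2+2|G_{12}|^2+2|G_{13}|^2,\\
\dot G_{12}&=\tfrac72(a_1+a_2)G_{12}+2G_{13}G_{32}.
\end{aligned}\label{Gflow}
\end{equation}
For small $t$ the point remains realistic and in $\bar S$, and $U$ and the $Y_\alpha$ are analytic in $t$.

Consider the pair $(1,2)$. Put $P=P_{12}\exp[-\frac12\int(a_1+a_2)dt]$ and $\tau=\tr P$. Then
\begin{equation}
\dot P=(T-2X_2)P+P(T-2X_1),\quad\dot\tau=2x_3^\dagger Px_3,\label{Pflow}
\end{equation}
and~\eqref{AB} states that, for all small $t$,
\begin{equation}
\begin{gathered}
Px_2=\xi x_2+Bx_1,\qquad x_1^\dagger P=\eta x_1^\dagger-Bx_2^\dagger,\\
\xi+\eta=\tau/2,
\end{gathered}\label{con}
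\end{equation}
where $B$ has been rescaled with $P$. Equations~\eqref{xflow} and~\eqref{Pflow} also imply
\begin{align}
\tfrac d{dt}(Px_2)&=(T-2X_2+\tfrac72a_2)Px_2+2G_{32}Px_3,\label{D2}\\
\tfrac d{dt}(Px_3)&=(T-2X_2+\tfrac72a_3)Px_3+2G_{23}Px_2.\label{D3}
\end{align}
The same relations hold for $P^\dagger$ with $1\leftrightarrow2$, and for the other pairs.

Two further facts are needed. I call a point \emph{decoupled} if every $D\in\mathcal Y$ is traceless and annihilates $V_x$.

\begin{lemma}\label{dec}
(i) If $x\ne0$ and $Dx=c\,(\tr D)\,x$ for all $D\in\mathcal Y$, with $0<c<1$, then all $D\in\mathcal Y$ are traceless.
(ii) At a decoupled point the $b_\alpha$ are equal, the $y_\alpha$ are pairwise independent, and $V_x\perp V_y$.
\end{lemma}
\begin{proof}
The matrix $D=Y_\alpha-Y_\beta$ has at most one positive and one negative eigenvalue. If $\tr D\ne0$, the eigenvalue with the sign of the trace has modulus at least $|\tr D|$. This proves (i). In (ii), distinct $Y_\alpha$ with equal traces belong to pairwise independent vectors. Then $(Y_\alpha-Y_\beta)x=0$ forces $y_\alpha^\dagger x=0$. \qed
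\end{proof}

Three vectors are \emph{equiangular} if they have equal norms and their three scalar products have equal moduli.

\begin{lemma}\label{equi}
After rephasing, equiangular vectors have components $x_{jk}=p_k\omega^{jk}$, $k=1,2,3$, in some orthonormal basis. If they satisfy~\eqref{hier}, then all $p_k\ne0$ and $r=3$.
\end{lemma}
\begin{proof}
Rephase so that $G_{12}=G_{23}=G_{31}$. Then $G$ is circulant and nonnegative, so $G_{ij}=\sum_kp_k^2\omega^{k(j-i)}$ with $p_k\geq0$. The Gram matrix fixes the vectors up to an isometry. If $p_k=0$, then $\sum_j\omega^{-jk}x_j=0$, which implies $m_\tau\le m_e+m_\mu$. \qed
\end{proof}

\section{Models stable at one loop}
The main step is to show that (a) holds when $r=1$ and that the point is decoupled when $r\ge2$. Decoupling is a closed condition, so it suffices to prove it for generic small $t$. An analytic function of $t$ which does not vanish identically may therefore be taken to be nonzero.

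By~\eqref{Gflow} it is impossible for exactly one of $G_{12},G_{13},G_{23}$ to vanish identically. The next four subsections thus cover all cases.

\subsection{Three parallel or three orthogonal vectors}
Choose the doublet basis so that each $x_i$ lies along a basis vector, with index $k(i)$. The solution of~\eqref{xflow} is $\Delta_k(t)=\Lambda_k\Delta_k(0)$ up to a positive factor, where
\begin{equation}
\Lambda_k=\diag\big(\chi_i^{1/2-2\delta_{k,k(i)}}\big),\quad\chi_i=\exp\int_0^ta_i\,dt'.
\end{equation}
By~\eqref{AB} and~\eqref{B}, $x_j$ is an eigenvector of both $P_{ij}$, and so of every element of $\mathcal Y$. For $k=k(j)$ and $l\neq k$ the number $(Y_\alpha)_{lk}$ is therefore independent of $\alpha$. Thus $\Delta_k\Delta_l^\dagger$ is a multiple of the unit matrix for all small $t$.

However, $\Lambda_k\Lambda_l$ is not such a multiple for small $t>0$. Its entries are $\chi_i^{-1}$ with distinct $a_i$ in the parallel case, and $\chi_i^{\pm1}$ with both signs present in the orthogonal case. Hence $\Delta_k\Delta_l^\dagger=0$. It follows that every $y_\alpha$ is either parallel to some $x_i$ or orthogonal to $V_x$.

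Column $\alpha$ of $\Delta_k(t)$ is then $u_\alpha(t)\,y_{\alpha k}^*(0)$, where $u_\alpha(t)$ is proportional to the appropriate $\Lambda$ acting on column $\alpha$ of $U(0)$. The $u_\alpha(t)$ are independent for small $t$. I claim that $u_\alpha(t)\perp u_\beta(t)$ whenever $y_\alpha(0)$ and $y_\beta(0)$ are independent.

To see this, note that the range of $\sum_k\zeta_k\Delta_k(t)$ is spanned by those $u_\alpha(t)$ for which $y_\alpha(0)^\dagger\zeta\ne0$. By flavor conservation all these ranges are spanned by subsets of one orthonormal basis. Divide the nonzero $y_\alpha(0)$ into classes of parallel vectors, and for each class choose $\zeta$ orthogonal to that class only. Intersecting the ranges shows that the span of the $u_\alpha(t)$ in each class is spanned by a subset of the basis. Different classes have disjoint subsets, which proves the claim.

For independent $y_\alpha,y_\beta$ we therefore have
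\begin{equation}
\sum_ic_i\,\chi_i(t)^{\epsilon_i}=0,\qquad c_i=U_{i\alpha}^*(0)U_{i\beta}(0)\neq0.\label{orth}
\end{equation}
Here $\epsilon_i=-1$ if $x_i$ is parallel to $y_\alpha$ or $y_\beta$, and $\epsilon_i=+1$ otherwise.

\emph{Parallel vectors.} All $\epsilon_i$ have the same value $\epsilon$, and $\dot a_i=3a_i^2+2a_i\tr G$. Equation~\eqref{orth} and its first two derivatives at $t=0$ give
\[
\sum c_i=\sum c_ia_i=(1+3\epsilon)\sum c_ia_i^2=0 .
\]
This is impossible for distinct $a_i$. So all $y_\alpha$ are multiples of one vector, which is parallel or orthogonal to the $x_i$. This is case (a).

\emph{Orthogonal vectors.} Now $\chi_i=(1-5a_i(0)t)^{-1/5}$. Suppose that a nonzero $y_\alpha$ is parallel to $x_1$. If some $y_\beta$ is independent of it, both signs occur in~\eqref{orth}, one of them exactly once. The identity extends analytically to all $t<0$. As $t\to-\infty$ the two signs produce the disjoint sets of powers $|t|^{\pm1/5-m}$, $m=0,1,\dots$, so the single term cannot cancel.

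If instead all $y_\beta$ are multiples of $x_1$, then $P\propto X_1$, and~\eqref{con} gives $\xi=0$ and $\eta=\tau=\tau/2$. Thus $P_{12}=0$ and likewise $P_{13}=0$, contradicting Lemma~\ref{mix}.

Hence $V_y\perp V_x$. Then $\xi=\eta=\tau=0$ for every pair, and the point is decoupled.

\subsection{One vector orthogonal to the other two}
Let $G_{12}=G_{13}=0$ and $G_{23}\ne0$. For the pair $(1,2)$ we have $B=0$. Equation~\eqref{D2} gives $2G_{32}Px_3=\dot\xi x_2$, and its counterpart for $P^\dagger$ gives $\dot\eta=0$. Thus $\dot\xi=\dot\tau/2=x_3^\dagger Px_3$. Multiplying the first relation by $x_3^\dagger$ yields $2\dot\xi=\dot\xi$, so $Px_3=0$. Equation~\eqref{D3} then gives $Px_2=0$, and therefore $\eta=\tau/2$.

The same holds for the pair $(1,3)$. By Lemma~\ref{mix}, and because $\mathcal Y$ is closed under Hermitian conjugation, every $D\in\mathcal Y$ obeys $Dx_2=Dx_3=0$ and $Dx_1=\frac12(\tr D)x_1$. By Lemma~\ref{dec}(i) the point is decoupled.

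\subsection{No orthogonal pair, with CP violation}
Let $r\ge2$, all $G_{ij}\ne0$ and $J\ne0$. Define
\[
\phi_i(D)=x_i^\dagger\big(D-\tfrac14\tr D\big)x_i,\quad\pi_{ij}=a_i-\frac{2|G_{ij}|^2}{a_i+a_j}.
\]
Equations~\eqref{AB} and~\eqref{B} give
\begin{equation}
\phi_i(P_{ij})=-A\pi_{ij},\qquad\phi_j(P_{ij})=A\pi_{ji}.\label{phiA}
\end{equation}
The functional $\pi_{ji}\phi_i+\pi_{ij}\phi_j$ vanishes on $P_{ij}$. It is real on Hermitian matrices, so it also vanishes on $P_{ji}$. By Lemma~\ref{mix},
\begin{equation}
\pi_{ji}\phi_i+\pi_{ij}\phi_j=0\quad\text{on }\mathcal Y,\qquad i\neq j.\label{sys}
\end{equation}
I show that this system forces all $\phi_i$ to vanish on $\mathcal Y$.

Suppose first that $x_2\parallel x_3$, so that $\phi_2/a_2=\phi_3/a_3$. With $\theta=1-2|G_{12}|^2/(a_1a_2)\in(-1,1)$, the equations for $j=2,3$ read
\[
(a_j+\theta a_1)\,\phi_1/a_1+(a_1+\theta a_j)\,\phi_2/a_2=0 .
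\]
Their determinant is $a_1(a_2-a_3)(1-\theta^2)\neq0$.

Suppose next that the $x_i$ are pairwise independent. The determinant of~\eqref{sys} is
\begin{equation}
\pi_{12}\pi_{23}\pi_{31}+\pi_{21}\pi_{32}\pi_{13}.\label{det}
\end{equation}
It depends only on $G$, whose equation~\eqref{Gflow} can be followed to $t\to-\infty$. Indeed $n=\tr G$ obeys
\[
\dot n=2\tr G^2+3\sum a_i^2=(1+2/r+\delta)\,n^2\le5n^2 ,
\]
where $\delta\ge0$ because $\tr G^2\ge n^2/r$ and $\sum a_i^2\ge n^2/3$. The solution therefore exists for all $t<0$, and $\int_{-\infty}^0n\,dt=\infty$.

Put $\Theta=(\det G)^{1/3}$ for $r=3$, and $\Theta=\prod_{i<j}(a_ia_j-|G_{ij}|^2)^{1/6}$ for $r=2$. Equation~\eqref{xflow} gives $\dot\Theta=(1+2/r)n\Theta$, so that $\frac d{dt}\ln(\Theta/n)=-n\delta$. Since $0<\Theta\le n$, the integral $\int_{-\infty}^0n\delta\,dt$ is finite. Hence $\delta\to0$ along a sequence of times.

Along this sequence $a_i/n\to\frac13$ and $\sum_{i<j}|G_{ij}|^2/n^2\to\frac12(\frac1r-\frac13)\le\frac1{12}$. Consequently $\liminf\pi_{ij}/n\geq\frac1{12}$. The analytic function~\eqref{det} is thus not identically zero, and it is nonzero for generic small $t$.

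In both cases all $\phi_i$ vanish on $\mathcal Y$. Since $X_i\ne X_j$ implies $\pi_{ij}+\pi_{ji}>0$, equations~\eqref{phiA} and~\eqref{B} give $A=B=0$ for every pair. By~\eqref{AB} and Lemma~\ref{mix}, $Dx_j=\frac14(\tr D)x_j$ for all $j$ and all $D\in\mathcal Y$. By Lemma~\ref{dec}(i) the point is decoupled.

\subsection{No orthogonal pair, without CP violation}
Let $r\geq2$, all $G_{ij}\neq0$ and $J=0$ for all small $t$. Take an independent pair, say $x_1,x_2$, spanning a plane $\Pi$. Let $z\ne0$ be the projection of $x_3$ on $\Pi$, and put
\begin{gather*}
R=X_1-X_2,\quad s=G_{12},\quad\kappa=G_{13}G_{32},\\
u=|G_{13}|^2,\quad w=|G_{23}|^2 .
\end{gather*}

\begin{lemma}\label{real}
In this case $\tau=0$, and $P$ acts on $V_x$ as $\rho R$ for some number $\rho$. If $\rho\ne0$, then $a_1=a_2$ and $u=w$.
\end{lemma}
\begin{proof}
We may assume $P\ne0$. By Lemma~\ref{mix}, $P=e^{i\vartheta}Q$ with $Q$ Hermitian. Equation~\eqref{Pflow} reads $\dot P=\{X_3,P\}+[R,P]$, and its anti-Hermitian part, after removing the phase, is $i\dot\vartheta Q=[R,Q]$. Taking the trace with $Q$ gives $\dot\vartheta=0$. So $[R,P]=0$, and we may take $P$ Hermitian.

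The matrix $R$ has two distinct nonzero eigenvalues on $\Pi$ and vanishes on $\Pi^\perp$. Hence $P$ preserves both spaces, and
\[
P|_\Pi=\sigma+\rho R,\qquad\sigma,\rho\in\mathbb R .
\]
Inserting~\eqref{con} into~\eqref{D2} shows that $Px_3\in\Pi$, so $P(x_3-z)=0$. Thus $\tau=\tr P|_\Pi+\tau_0$, where $\tau_0$ is the trace over $V_x^\perp$ and is constant by~\eqref{Pflow}.

Now $\xi=\sigma-\rho a_2$ and $\eta=\sigma+\rho a_1$, so $\tr P|_\Pi=\xi+\eta=\tau/2$. Therefore $\tau=2\tau_0$ is constant. The equation $\dot\tau=0$ and its derivative give
\begin{equation}
z^\dagger Pz=0,\qquad z^\dagger\{X_1+X_2,P\}z=0,\label{iso}
\end{equation}
or explicitly
\begin{equation}
\begin{aligned}
\sigma|z|^2+\rho(u-w)&=0,\\
\sigma(u+w)+\rho(a_1u-a_2w)&=0.
\end{aligned}\label{two}
\end{equation}

Suppose that $\sigma\ne0$. Write $P|_\Pi=\sum_{i,j\le2}x_iC_{ij}x_j^\dagger$. Then $C_{12}=-\sigma s/(a_1a_2-|s|^2)$, while~\eqref{xflow} and~\eqref{Pflow} give $\dot C_{12}=-\frac32(a_1+a_2)C_{12}$. The phase of $s$ is therefore constant, and by~\eqref{Gflow} $\kappa/s$ is real. We can thus rephase the $x_i$ so that $G$ is real.

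In the real plane spanned by $x_1,x_2$, equation~\eqref{iso} says that $Pz$ is orthogonal to $z$ and to $(X_1+X_2)z$. If $Pz=Px_3$ vanished identically,~\eqref{D3} would give $Px_2=0$, and hence $\rho=\sigma=0$. So $z$ is an eigenvector of $X_1+X_2$. This means $F_1=F_2$, where
\[
F_1=a_1\kappa-su,\qquad F_2=a_2\kappa-sw .
\]
The common value is nonzero, since $\kappa^2=uw$ and $a_1a_2\ne s^2$. With $f=\frac72(a_1+a_2)+7a_3$, equation~\eqref{Gflow} gives
\[
\frac{\dot F_1}{F_1}=f+5a_1+\frac{2sw}\kappa,\qquad\frac{\dot F_2}{F_2}=f+5a_2+\frac{2su}\kappa .
\]
Hence $5(a_1-a_2)=2s(u-w)/\kappa=2(a_1-a_2)$, where the last step uses $F_1=F_2$. So $a_1=a_2$ and $u=w$. Equation~\eqref{two} then gives $\sigma=0$, a contradiction.

Thus $\sigma=0$. By~\eqref{two}, either $\rho=0$, or $u=w$ and $a_1=a_2$. In both cases $\tau=2\rho(a_1-a_2)=0$. \qed
\end{proof}

If $\rho=0$ for two pairs, the point is decoupled by Lemma~\ref{mix}. This happens when $x_2\parallel x_3$. In that case $\rho\ne0$ for the pair $(1,2)$ would give $|G_{13}|^2=a_2a_3=a_1a_3$ and so $r=1$; the same applies to the pair $(1,3)$.

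There remains the possibility of pairwise independent vectors with $\rho\ne0$ for two pairs. By Lemma~\ref{real} the $x_i$ are then equiangular, and by Lemma~\ref{equi} $r=3$. Let $y'_\alpha$ be the projection of $y_\alpha$ on $V_x$. The block of $P_{ij}$ on $V_x$ is $\sum_\alpha U_{i\alpha}U_{j\alpha}^*\,y'_\alpha y'^\dagger_\alpha$. For the two pairs these blocks have as ranges two different planes, so the $y'_\alpha$ span $V_x$. But then every block has rank three, whereas $R$ has rank two. This possibility is excluded.

\subsection{The cyclic solution}
We have shown that every realistic point of $\bar S$ with $r\ge2$ is decoupled. By Lemma~\ref{dec}(ii) the $b_\alpha$ are equal, the $y_\alpha$ are pairwise independent and $V_x\perp V_y$.

Now apply~\eqref{con} with the two sectors exchanged. The matrices $\sum_iU^*_{i\alpha}U_{i\beta}X_i$, $\alpha\ne\beta$, annihilate $V_y$. Thus $\xi=\eta=0$ and they are traceless. By Lemma~\ref{mix} the $a_i$ are equal.

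These equalities also hold at all nearby points of $\bar S$. Along the $e$-flow the $\dot a_i$ must therefore be equal, and~\eqref{Gflow} shows that the $x_i$ are equiangular. The $\nu$-flow gives the same for the $y_\alpha$. Lemma~\ref{equi} now yields~\eqref{cyc} with all $p_k\ne0$. At least two $q_k$ are nonzero because the $y_\alpha$ are not parallel. This proves necessity in Theorem~\ref{t1}.

For sufficiency, case (a) is protected by $Z_2$ symmetries~\cite{GW,P77}. In case (b) let the quarks couple to $H_3$ only. The matrix $\mathcal T$ is diagonal because $\tr\Omega=\tr\Omega^2=0$, so no other quark couplings are generated. The last term of~\eqref{rge} vanishes because no doublet couples to both $e_R$ and $\nu_R$. With $a=\sum|p_k|^2$ and $b=\sum|q_k|^2$, the remaining sums over $l$ are $a$ or $b$ times the unit matrix. The full one-loop equations reduce to
\begin{equation}
\begin{aligned}
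\frac{dp_k}{dt}&=\Big(\mathcal T_{kk}+\frac{3a+b}2-\frac94g^2-\frac{15}4g'^2\Big)p_k,\\
\frac{dq_k}{dt}&=\Big(\mathcal T_{3+k,3+k}+\frac{a+3b}2-\frac94g^2-\frac34g'^2\Big)q_k,
\end{aligned}
\end{equation}
with $U$ constant. The form~\eqref{cyc} is preserved for every $U$ and all quartic couplings. This completes the proof of Theorem~\ref{t1}.

The masses in the cyclic solution are
\begin{equation}
m_j=\Big|\sum_kp_kv_k\,\omega^{jk}\Big|,\quad m_\alpha=\Big|\sum_kq_kv^*_{3+k}\,\omega^{\alpha k}\Big| .
\end{equation}
These are discrete Fourier transforms, so six doublets with nonzero VEVs reproduce any spectrum. Five suffice exactly when one Fourier coefficient of the neutrinos can be made to vanish by a choice of phases, that is, when their masses satisfy the triangle inequalities. For $\Delta m^2_{21}\simeq7.5\times10^{-5}$~eV$^2$ and $|\Delta m^2_{31}|\simeq2.5\times10^{-3}$~eV$^2$~\cite{nufit}, the lightest mass must then exceed about $28$~meV for the normal ordering, or about $0.8$~meV for the inverted one.

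The matrices~\eqref{cyc} satisfy the sufficient conditions for vanishing one-loop FCNC discussed in~\cite{BBCRS,PP}. The democratic solution found there has only one massive generation. When the $|p_k|$ are equal and the $|q_k|$ are equal, each lepton has its own doublet, a structure familiar from~\cite{PZ,RS}.

\section{Extension to two loops}
Let $S$ be stable at two loops. By Theorem~\ref{t1} it is enough to consider a point of type (b). The box flow adds to the potential a nonzero multiple of
\begin{equation}
V_\Box=\sum_{klmn}\tr(\Gamma_l^\dagger\Delta_n\Delta_m^\dagger\Gamma_k)\,(H_l^\dagger\tilde H_n)(\tilde H_m^\dagger H_k)
\end{equation}
and leaves the Yukawa couplings fixed. By Lemma~\ref{sep}, $\bar S$ contains the whole line of potentials $V+\varepsilon V_\Box$. By the argument of the same lemma, the gaugeless two-loop vector field preserves $\bar S$. It therefore satisfies~\eqref{tan} for every $\varepsilon$. This condition is linear in $d\Gamma/dt$, so it holds for the $\varepsilon$-dependent part alone.

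For real scalars with Yukawa matrices $\mathsf Y^a$, the quartic couplings enter the two-loop Yukawa equation only through
\begin{equation}
-2\lambda_{abcd}\mathsf Y^b\mathsf Y^{c\dagger}\mathsf Y^d+\tfrac1{12}\lambda_{acde}\lambda_{bcde}\mathsf Y^b ,
\end{equation}
see~\cite{MV} and equation~(35) of~\cite{LWX}. The second term mixes the $\Gamma_k$ among themselves and is flavor diagonal.

In the first term, the vertex $V_\Box$ has two legs among $H_{1,2,3}$ and two among $H_{4,5,6}$. The only fermion line from $l$ to $e_R$ that can be attached to three of them is $\Delta_m\Delta_n^\dagger\Gamma_l$. There is a single contraction, with $SU(2)_L$ factor $2$. Up to a nonzero real constant, its contribution is
\begin{equation}
\delta\Gamma_k=\sum_{lmn}\tr(\Gamma_l^\dagger\Delta_n\Delta_m^\dagger\Gamma_k)\,\Delta_m\Delta_n^\dagger\Gamma_l .
\end{equation}
Inserting~\eqref{fc} gives $(\delta\Gamma_k)_{ij}=(K'_{ij}x_j)_k$, where
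\[
K'_{ij}=\sum_{\alpha,\beta,h}U_{i\alpha}U^*_{j\alpha}\,|y_\alpha^\dagger y_\beta|^2\,|U_{h\beta}|^2X_h .
\]
For equiangular, non-parallel vectors, $|y_\alpha^\dagger y_\beta|^2=b'^2+(b^2-b'^2)\delta_{\alpha\beta}$ with $0\le b'<b$. For $i\ne j$ the constant part drops out by unitarity, leaving
\begin{equation}
\begin{aligned}
K'_{ij}&=(b^2-b'^2)\sum_hW_hX_h,\\
W_h&=\sum_\alpha U_{i\alpha}U^*_{j\alpha}|U_{h\alpha}|^2 .
\end{aligned}
\end{equation}

This matrix must satisfy~\eqref{KX}. Since $r=3$, the nine matrices $x_hx_{h'}^\dagger$ are independent. Comparing the coefficients of $X_i$ and $X_j$ gives $W_i+W_j=0$. Unitarity gives $\sum_hW_h=0$, and therefore
\begin{equation}
\sum_\alpha U_{i\alpha}U^*_{j\alpha}|U_{h\alpha}|^2=0\quad\text{for distinct }i,j,h.\label{final}
\end{equation}

If $J=0$, we can rephase $U$ to be real. Then~\eqref{final} says that $U$ annihilates the nonzero vector $(U_{1\alpha}U_{2\alpha}U_{3\alpha})_\alpha$, which is impossible. If $J\neq0$, the vector $(U_{i\alpha}U^*_{j\alpha})_\alpha$ and its conjugate span all vectors with zero sum. Then $|U_{h\alpha}|^2$ is independent of $\alpha$ and equals $1/3$. This proves necessity in Theorem~\ref{t2}.

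Conversely, (a) is stable to all orders. If all $|U_{i\alpha}|^2=1/3$, the unitarity triangles are equilateral, so $U$ is the Fourier matrix up to phases and a permutation of columns. After a change of lepton bases and a relabeling of doublets, (b) becomes $\Gamma_k\propto\Omega^k$ and $\Delta_{3+k}\propto Z^k$, with $Z$ the cyclic permutation matrix.

Let $\Omega$ and $Z$ act in the same way on $l$, $e_R$ and $\nu_R$. Each matrix $\Omega^kZ^l$ is determined, up to a factor, by the phases it acquires under conjugation with $\Omega$ and $Z$. Assign the compensating phases to the doublets. Add a parity under which $\nu_R$ and $H_{4,5,6}$ are odd, and another for any further doublets. This symmetry enforces the form (b) to all orders, which completes the proof.

\section{Extensions to a larger group}
The models of~\cite{P21} also contain a family-universal factor $U(1)_H$ and scalars that are singlets of $SU(2)_L\times U(1)_Y$. In renormalizable models with these additions, the necessity part of Theorem~\ref{t1} is unchanged.

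To see this, apply the proof of Lemma~\ref{sep} to the Yukawa couplings alone, whose one-loop equations do not involve the potential. The new gauge coupling and the kinetic mixing only add new monomials in the gauge couplings. A singlet with a Majorana coupling $F$ to $\nu_R$ adds a term $\Delta_kF^\dagger F$. This term has eigenvalue zero under commutation with $E$ and separates from the others. Bare Majorana masses do not enter at all. The $e$-flow and the $\nu$-flow of $\Gamma_k$ and $\Delta_k$ are therefore the same as before, and section~3 used nothing else.

With Majorana masses the statement refers to the Dirac mass matrix. In a seesaw model $U$ is the observed mixing matrix if the Majorana matrix is diagonal in the basis~\eqref{fc}. The theorems do not cover seesaw models in which only the charged-lepton couplings are required to be diagonal. There other solutions exist, such as $U=1$ with all mixing coming from the Majorana mass~\cite{GL}.

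\section{Summary}
The rule of one Higgs doublet for each electric charge was known to be sufficient for lepton-flavor conservation, and to be necessary when the Yukawa matrices are assumed proportional. This article removed the assumption of proportionality, for any number of doublets and three Dirac neutrinos with realistic masses and mixings.

At one loop there is exactly one further solution, the cyclic model~\eqref{cyc}. In it two or three doublets give mass to the neutrinos, the mixing matrix is arbitrary, and the running generates no FCNC. It needs at least five doublets. At two loops the quartic coupling generated by the lepton box restricts it to $|U_{i\alpha}|^2=1/3$, which experiment excludes.

Hence, if the neutrinos or the charged leptons couple to more than one doublet in every basis, no relations among the Yukawa and quartic couplings can keep all FCNC absent through two loops. This establishes the converse suggested in~\cite{P21} for doublets and Dirac neutrinos. The result concerns the presence of these couplings and not their size, which can be very small when the neutrino Yukawa couplings are small.

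\end{document}
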